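\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\PA{\widehat A}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\GL}{GL}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem{prop}[lemm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[lemm]{Definition}
\newtheorem{rema}[lemm]{Remark}

\begin{document}
\title[Albanese degrees of varieties with $\chi=0$]{Albanese degrees and simple factors of varieties with vanishing holomorphic Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a primitive variety of general type and maximal Albanese dimension with $\chi(\omega_X)=0$, whose Albanese variety has $m$ simple factors. Chen and Jiang classified these varieties for $m=3$. We allow $m$ to be arbitrary. We show that the possible Albanese degrees are exactly the powerful numbers $d>1$, and we express the least $m$ for each $d$ in terms of hyperplane covers over finite fields. In particular $d\le 18^{m-1}$, and exponential growth occurs. We also classify $X$ when $m<2p$, where $p$ is the smallest prime factor of $d$. This range is optimal for every $p$, and the case $p=2$ is the theorem of Chen and Jiang.
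\end{abstract}
\maketitle

\section{Introduction}

This paper is about the structure of smooth complex projective varieties $X$ of general type whose Albanese map $a_X\colon X\to A_X$ is generically finite and which satisfy $\chi(\omega_X)=0$.

The inequality $\chi(\omega_X)\ge0$ comes from generic vanishing \cite{GL}, and the first example of general type where equality holds is due to Ein and Lazarsfeld \cite{EL}. Following Chen and Jiang \cite{CJ}, we call such an $X$ \emph{primitive of $\chi=0$} if $\chi(\omega_F)>0$ for the general fiber $F$ of every fibration of $X$ over a base of positive dimension. Every other example is fibered in primitive ones \cite[Proposition 5.2]{CJ}, and for a primitive one $a_X$ is surjective.

Let $m$ be the number of simple factors of $A_X$, counted with multiplicity. Chen, Debarre and Jiang \cite{CDJ} proved that $m\ge3$ and settled the case of threefolds. The main theorem of \cite{CJ} treats $m=3$ in all dimensions: $X$ is then primitive, $a_X$ has degree $4$, and after an isogeny $X$ is birational to the quotient of a product of three double covers by the diagonal involution. It was conjectured there that all primitive varieties arise in this way from an odd number of double covers. Debarre, Jiang and Lahoz \cite{DJL} found other examples, of degree $p^2$ with $m=p+1$ and of degree $8$ with $m=4$. They also described the primitive varieties which are \emph{minimal}, in the sense that no variety of general type lies strictly between $X$ and $A_X$. Their work shows that $\deg a_X$ is divisible by the square of some prime, and that $m$ exceeds the smallest prime factor of $\deg a_X$. It gives no upper bound for the degree.

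Our first result needs no assumption on $m$ and no minimality. A cover of a set is \emph{irredundant} if no member can be omitted. For a prime $p$ and $a\ge1$, let $h(p,a)$ be the least size of an irredundant cover of $\F_p^a$ by affine hyperplanes whose linear parts span the dual space. Put
$$\tau(d):=\sum_{p\mid d}\big(h(p,a_p)-1\big)\qquad\text{for } d=\prod_{p\mid d} p^{a_p}.$$
We will see that $\tau(2^a)=a$, that $\tau(p^2)=p$, and that $\tau(p^3)=(3p+1)/2$ for odd $p$. An integer $d$ is \emph{powerful} if $p^2\mid d$ for every prime $p\mid d$.

\begin{theo}\label{main}
\begin{itemize}
\item[(1)] Let $X$ be primitive of $\chi=0$, let $m$ be the number of simple factors of $A_X$, and let $d=\deg a_X$. Then $d$ is powerful and
$$m\ge 1+\tau(d).$$
\item[(2)] Conversely, every powerful number $d>1$ is the Albanese degree of a primitive variety of $\chi=0$ with $m=\dim X=1+\tau(d)$.
\end{itemize}
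\end{theo}

In particular $m$ exceeds the sum of all the distinct primes dividing $d$. Moreover, the degree is bounded in terms of $m$ alone.

\begin{coro}\label{growth}
For $m\ge3$, the largest Albanese degree $d_m$ of a primitive variety of $\chi=0$ with $m$ simple factors satisfies
$$\tfrac56\cdot 9^{(m-1)/3}<d_m\le 18^{m-1}.$$
For $m=3,4,5,6,7$ it equals $4,9,16,36,81$.
\end{coro}

Our second result extends the classification itself. A \emph{minimal blocking set} in $\PP^{a-1}(\F_p)$ is a set of points which meets every hyperplane and is minimal with this property.

\begin{theo}\label{class}
Let $X$ be primitive of $\chi=0$ and let $p$ be the smallest prime factor of $\deg a_X$. Assume that $A_X$ has $m<2p$ simple factors. Then one can find
\begin{itemize}
\item vectors $v_1,\dots,v_m$ which span $\F_p^a$ and represent the $m$ points of a minimal blocking set,
\item ramified $\Z/p$-covers $F_i\to K_i$ of simple abelian varieties, and
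\item an isogeny $K_1\times\dots\times K_m\to A_X$,
\end{itemize}
such that the base change of $X$ is birational, over $K_1\times\dots\times K_m$, to
\begin{equation}\label{standard}
(F_1\times\dots\times F_m)/\Lambda,\qquad \Lambda=\Big\{x\in(\Z/p)^m \Bigm| \sum x_iv_i=0\Big\}.
\end{equation}
Conversely, for any $m$, a desingularization of \eqref{standard} is primitive of $\chi=0$. For every $p$, the first assertion fails when $m=2p$.
\end{theo}

If $m=3$, Theorem \ref{main} gives $d=4$, so Theorem \ref{class} applies with $p=2$. The blocking set is $\PP^1(\F_2)$ and $\Lambda$ is generated by $(1,1,1)$. This is \cite[Theorem 1.1]{CJ}.

The proofs have two main ingredients. The first, deduced from the decomposition theorem of \cite{CJ}, reads the vanishing of $\chi$ on the monodromy of $a_X$. The second, Theorem \ref{rado}, reduces the resulting problem about an arbitrary permutation group to hyperplane covers. Its model is Szegedy's reduction for coset covers of abelian groups (\cite{Sz}, see also \cite[Lemma 4.6]{NPT1}). Two new difficulties arise here: $a_X$ is not assumed to be Galois, let alone abelian, and its branch divisor is not assumed to respect any product decomposition of $A_X$.

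We do not determine the exact growth rate of $d_m$. Remark \ref{open} explains how this depends on an open problem in additive combinatorics.

Section 2 fixes notation, and Section 3 contains the monodromy criterion. The combinatorial results are in Section 4. Theorem \ref{main} is proved in Section 5, and Theorem \ref{class} and Corollary \ref{growth} in Section 6.

\section{Notation and Preliminaries}

For an abelian subvariety $B$ of an abelian variety $A$, set $B^\perp:=\Pic^0(A/B)\subset\PA$. This operation reverses inclusions, and it exchanges sums with neutral components of intersections. We use the following known results. References to \cite{CJ} follow the arXiv numbering.

\begin{itemize}
\item[(F1)] If $g\colon Y\to A$ is generically finite and $Y$ is smooth projective, then $\chi(\omega_Y)=h^0(\omega_Y\otimes g^*Q)$ for general $Q\in\PA$ \cite{GL}.
\item[(F2)] In the same situation, $g_*\omega_Y$ is a direct sum of sheaves $\pi^*\cF\otimes P$, where $\pi\colon A\to A/C$ is the quotient by an abelian subvariety, $\cF$ is M-regular and $P\in\PA$ \cite[Theorem 1.2]{CJ}. A nonzero M-regular sheaf $\cF$ has $H^0(\cF\otimes Q)\ne0$ for all $Q\in\Pic^0(A/C)$ (see \cite[Remark 2.2]{CJ}).
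\item[(F3)] Let $X$ be of general type and maximal Albanese dimension, with $\chi(\omega_X)=0$. Then $X$ is primitive if and only if, for every abelian subvariety $B\ne A_X$, the components of a general fiber of $X\to A_X/B$ have $\chi>0$ \cite[Lemma 5.3]{CJ}. In that case $a_X$ is surjective \cite[Lemma 4.6]{CDJ}.
\end{itemize}

Let a finite group $G$ act transitively on a set $\Omega$. The orbits of a normal subgroup $N$ all have the same size, which we denote by $o_\Omega(N)$ or $o(N)$. For two normal subgroups,
\begin{equation}\label{orbits}
o_\Omega(NN')=o_\Omega(N)\,o_{\Omega/N}(N'),\qquad o_{\Omega/N}(N')\ \text{divides}\ o_\Omega(N').
\end{equation}
The average $e_N\in\C[G]$ of the elements of $N$ is a central idempotent. Given normal subgroups $M_\alpha$ and a set $J$ of indices, we write
$$M_J:=\prod_{\alpha\in J}M_\alpha,\qquad o(J):=o(M_J),\qquad u_J:=\prod_{\alpha\in J}(1-e_{M_\alpha}).$$
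On an irreducible representation, $u_J$ is the identity if all the $M_\alpha$ with $\alpha\in J$ act nontrivially, and it is zero otherwise. For $g_\alpha\in M_\alpha$, the product $\prod_{\alpha\in J}(1-g_\alpha)$ is a multiple of $u_J$, and $u_J$ is the average of these products.

\begin{defi}
A \emph{module over $\Omega$} is a nonzero finite-dimensional complex representation $E$ of $G$ with a decomposition $E=\bigoplus_{\omega\in\Omega}E_\omega$ such that $gE_\omega=E_{g\omega}$.
\end{defi}

The basic example is the space $\C[\Omega]$ of functions on $\Omega$, with its basis $(\mathbf 1_\omega)$. If $E$ is a module over $\Omega$, $I\subset J$ and $u_IE\ne0$, then $u_IE$ is a module over $\Omega/M_J$.

\begin{lemm}\label{commuting}
Let $(M_\alpha)_{\alpha\in J}$ be normal subgroups which commute with each other, and let $E$ be a module over $\Omega$. If $u_JE=0$ and $u_{J\setminus\alpha}E\ne0$, then $[M_\alpha,M_\alpha]$ acts trivially on $\Omega$.
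\end{lemm}

\begin{proof}
There are $\omega\in\Omega$, $v\in E_\omega$ and $g_\beta\in M_\beta$ such that $w:=\prod_{\beta\ne\alpha}(1-g_\beta)v$ is nonzero. The vector $w$ is fixed by $M_\alpha$. Its support is therefore an $M_\alpha$-stable subset of $T\omega$, where $T$ is the abelian group generated by the $g_\beta$. Take $\omega'$ in this support. For $x\in M_\alpha$ we have $x\omega'=t_x\omega'$ with $t_x\in T$. Since $T$ centralizes $M_\alpha$, we get $xy\omega'=t_yt_x\omega'=yx\omega'$ for $x,y\in M_\alpha$. Thus the normal subgroup $[M_\alpha,M_\alpha]$ fixes one point, hence all points.
\end{proof}

\section{A monodromy criterion for the vanishing of $\chi$}

In this section $f\colon X\to A$ is a generically finite surjective morphism from a smooth projective variety to an abelian variety. Let $Y$ be the normalization of $A$ in a Galois closure of $\C(X)/\C(A)$. Let $G$ be the Galois group and $H$ the subgroup fixing $\C(X)$. Then $G$ acts faithfully on $\Omega:=G/H$, and $|\Omega|=\deg f$. The irreducible subrepresentations of $\C[\Omega]$ will be called \emph{constituents}.

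For a prime divisor $D\subset A$, let $M_D$ be the normal subgroup of $G$ generated by the inertia groups of the prime divisors of $Y$ above $D$. Let $B_D\ne A$ be the neutral component of the group of translations preserving $D$. The branch components form the finite set $\cD:=\{D\mid M_D\ne1\}$.

\begin{defi}
For an irreducible representation $V$ of $G$, let $B_V$ be the largest abelian subvariety of $A$ contained in $B_D$ for every $D$ such that $M_D$ acts nontrivially on $V$.
\end{defi}

Choose a $G$-equivariant desingularization $\widetilde Y$ of $Y$, with its map $g\colon\widetilde Y\to A$. The sheaf $\cF_V:=\Hom_G(V,g_*\omega_{\widetilde Y})$ is a torsion-free direct summand of $g_*\omega_{\widetilde Y}$ of rank $\dim V$. A rational top form on $X$ is regular over an open subset of $A$ exactly when its pull-back to $\widetilde Y$ is. Hence
\begin{equation}\label{isotypic}
f_*\omega_X=(g_*\omega_{\widetilde Y})^H=\bigoplus_V V^H\otimes\cF_V,
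\end{equation}
and $V^H\ne0$ if and only if $V$ is isomorphic to a constituent.

\begin{lemm}\label{summand}
The sheaf $\cF_V$ has a nonzero direct summand $\pi^*\cF\otimes P$ as in {\rm(F2)}, with $C\subset B_V$.
\end{lemm}

\begin{proof}
Since $\pi$ has connected fibers, the direct summands of $\pi^*\cF$ are pull-backs of direct summands of $\cF$. So (F2) and the Krull--Schmidt theorem provide a nonzero summand $\pi^*\cF\otimes P$ of $\cF_V$. We must show that $C\subset B_V$, and we may assume that $k:=\dim C>0$.

Let $C_t\subset A$ and $\widetilde Y_t\subset\widetilde Y$ be the fibers over a general point $t\in A/C$. As $\cF_V$ is torsion-free, $\cF$ has positive rank. So $(\cF_V\otimes P^{-1})|_{C_t}$ has a trivial summand, and its $H^k$ is nonzero. By generic base change, Grauert--Riemenschneider vanishing and Serre duality, $V$ occurs in
$$H^k(\widetilde Y_t,\omega_{\widetilde Y_t}\otimes g^*P^{-1})=H^0(\widetilde Y_t,g^*P)^\vee.$$

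Suppose that $C\not\subset B_D$, so that $D$ dominates $A/C$. Let $D'\subset\widetilde Y$ be a prime divisor mapping onto $D$, and let $\sigma$ be in its inertia group. The divisor $D'$ surjects onto the base of the Stein factorization of $\widetilde Y\to A/C$, so it meets every component of $\widetilde Y_t$. For $s\in H^0(\widetilde Y_t,g^*P)$, the section $\sigma s-s$ vanishes on $D'\cap\widetilde Y_t$. It therefore vanishes identically, because $g^*P$ is numerically trivial. Hence $M_D$ acts trivially on $V$. This proves $C\subset B_V$.
\end{proof}

\begin{theo}\label{criterion}
Let $B\subset A$ be an abelian subvariety and let $F$ be a component of a general fiber of $X\to A/B$. Then $\chi(\omega_F)>0$ if and only if $B_V\cap B$ is finite for some constituent $V$. In particular, $\chi(\omega_X)=0$ if and only if $B_V\ne0$ for all constituents $V$.
\end{theo}

\begin{proof}
Let $X_t\to B_t$ be the map of fibers over a general $t\in A/B$. The components of $X_t$ are deformations of each other, so we may replace $F$ by $X_t$. The direct image of $\omega_{X_t}$ is $(f_*\omega_X)|_{B_t}$, and this sheaf is torsion-free.

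Assume that $B_V\cap B$ is finite, and take the summand given by Lemma \ref{summand}. By (F2) and \eqref{isotypic}, $\omega_X\otimes f^*(P^{-1}\otimes Q)$ has a nonzero section for every $Q\in C^\perp$. By semicontinuity, its restriction to every fiber over the smooth locus of $X\to A/B$ also has a nonzero section. Since $C\cap B$ is finite, $C^\perp\to\Pic^0(B)$ is onto. Now (F1) gives $\chi(\omega_{X_t})>0$.

Conversely, assume that for each constituent $V$ the neutral component $K_V$ of $B_V\cap B$ is nonzero. Let $U_V\subset A$ be the complement of the divisors $D$ such that $M_D$ acts nontrivially on $V$. It is stable under $K_V$, and $Y/\ker V\to A$ is \'etale over it by purity of the branch locus. Over $U_V$, the sheaf $\cF_V$ is a summand of the direct image of the structure sheaf under this \'etale cover. Its restriction to a translate of $K_V$ inside $U_V$ is thus a sum of torsion line bundles. If $Q\in\PA$ is very general, then $Q|_{K_V}$ is not torsion. So every section of $(\cF_V\otimes Q)|_{B_t}$ vanishes on the dense open set $U_V\cap B_t$, hence is zero. By \eqref{isotypic} and (F1), $\chi(\omega_{X_t})=0$.
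\end{proof}

\section{Covers by hyperplanes and by normal subgroups}

\subsection{The function $\tau$}
A \emph{cover of rank $a$} is an irredundant cover of an affine space over $\F_p$ by hyperplanes $\{\ell_j=0\}$, where the linear parts of the affine functions $\ell_j$ span a space of dimension $a$. Passing to a quotient, we see that it has at least $h(p,a)$ members. In any irredundant cover each member has a \emph{private point}, lying in no other member.

\begin{lemm}\label{h}
\begin{itemize}
\item[1)] $h(p,a+b)\le h(p,a)+h(p,b)-1$.
\item[2)] In a cover of rank $a$, let $U$ be a subspace of codimension $b\ge1$ of the span of the linear parts. Then at least $h(p,b)$ members have their linear part outside $U$.
\item[3)] $h(p,a+1)>h(p,a)$, $h(p,1)=p$, $h(p,2)=p+1$ and $h(2,a)=a+1$.
\end{itemize}
\end{lemm}

\begin{proof}
1) In an irredundant cover, the linear part of $\ell_1$ is in the span of the other ones. Otherwise we could move a private point of $\ell_1$ so as to change only the value of $\ell_1$, and reach an uncovered point. Given covers $(\ell_i)$ and $(\ell'_j)$ of ranks $a$ and $b$, consider on the product space the functions $\ell_i$ and $\ell'_j$ for $i,j\ge2$, together with $\ell_1+\ell'_1$. Their zero sets cover the product. If $x_i$, $x'_j$ are private points, then $(x_i,x'_1)$ and $(x_1,x'_j)$ are private points for the new cover. Its rank is $a+b$.

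2) Let $x$ be a private point of a member with linear part outside $U$. The affine subspace $x+U^\perp$ misses the members with linear part in $U$, so the other members cover it. An irredundant subcover has some rank $b_1$ with $1\le b_1\le b$, and at least $h(p,b_1)$ members. If $b_1<b$, add their linear parts to $U$ and use induction on $b$. We find at least $h(p,b_1)+h(p,b-b_1)>h(p,b)$ members.

3) For the inequality, take for $U$ the span of one linear part. Clearly $h(p,1)=p$. The remaining values follow from the inequality, from 1), and from the cover of $\F_p^2$ by the lines through the origin.
\end{proof}

Consequently
\begin{equation}\label{tau}
\tau(n)\le\tau(nn')\le\tau(n)+\tau(n'),\qquad \tau(n)=0\iff n=1.
\end{equation}

An exponential bound as in the next proposition, with the constant $20$, appears in the preprint \cite{NPT2} of Nagy, Pach and Tomon. We give a different proof. Step 1 is \cite[Lemma 2.5]{NPT1}, and the use of degree sequences in Step 3 is in the spirit of \cite[\S12]{Po}.

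\begin{prop}\label{exp}
For every $d\ge1$ we have $d\le18^{\tau(d)}$.
\end{prop}

\begin{proof}
Let $\ell_1,\dots,\ell_s$ be a cover of $\F_p^a$ of rank $a$, with linear parts $v_1,\dots,v_s$. We first show that $(p-1)^a\le17^s$, by encoding an arbitrary $b\in(\F_p^*)^s$.

\medskip\noindent{\bf Step 1.} {\em For each $t$ there is a relation $\sum_j\rho^t_jv_j=0$ with $\rho^t_j\in\{0,\pm b_j\}$ and $\rho^t_t\ne0$.}

Let $\zeta=e^{2\pi i/p}$. The function $\prod_{j\ne t}(1-\zeta^{b_j\ell_j})$ is nonzero and supported on $\{\ell_t=0\}$. So the support of its Fourier transform is nonempty and stable under translation by $b_tv_t$. This support consists of subset sums of the $b_jv_j$ with $j\ne t$. Thus $b_tv_t$ is a difference of two such sums.

\medskip\noindent{\bf Step 2.} {\em Equations for $b$.}

Let $w(j)$ be the least $t$ with $\rho^t_j\ne0$, and write $\rho^{w(j)}_j=\eps_jb_j$ with $\eps_j=\pm1$. Choose a basis $(v_i)_{i\in I}$ greedily, in order of increasing $w$, and write $v_j=\sum_{i\in I}c_{ij}v_i$ for $j\notin I$. Let $\Gamma$ be the bipartite graph whose edges are the pairs $(i,j)$ with $c_{ij}\ne0$. It depends only on $I$, and $w(i)\le w(j)$ on each edge. Let $\Gamma_w$ be the subgraph of edges with $w(i)=w(j)$. The coefficient of $v_i$ in the relation $\rho^{w(i)}$ gives
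\begin{equation}\label{recover}
\eps_ib_i=-\sum_{j:\,(i,j)\in\Gamma_w}c_{ij}\eps_jb_j\qquad(i\in I).
\end{equation}
In particular $I$ lies in the set $Z$ of non-isolated vertices of $\Gamma_w$.

\medskip\noindent{\bf Step 3.} {\em The graph $\Gamma_w$ is determined by $I$ and the vertex degrees of a maximal forest $\Theta\subset\Gamma_w$.}

Let $w'$ and $\Theta'\subset\Gamma_{w'}$ give the same $I$ and the same degrees. The sum of $w(j)-w(i)$ over the edges of a subgraph depends only on its degrees. It vanishes for $\Theta$, hence for $\Theta'$. All its terms are nonnegative, so $w$ is constant on the components of $\Theta'$, which are those of $\Gamma_{w'}$. Thus $\Gamma_{w'}\subset\Gamma_w$, and equality follows by symmetry.

\medskip\noindent{\bf Step 4.} {\em Counting.}

Fix $Z$, of size $k$. There are at most $2^k$ choices for $I$, and $2^k$ for the signs on $Z$. The degrees of $\Theta$ on $I$ form a sequence of positive integers with sum less than $k$, which leaves at most $2^k$ choices. The same holds on $Z\setminus I$. By \eqref{recover}, these data and $(b_j)_{j\notin I}$ determine $b$. Hence
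$$(p-1)^s\le(p-1)^{s-a}\sum_k\binom sk16^k=(p-1)^{s-a}\,17^s.$$
As $a\le s$, for $p\ge19$ we get $p^a\le(17\cdot19/18)^s\le18^s$. For $p\le17$ the inequality $p^a\le 18^s$ is obvious. So $p^a\le18^{\tau(p^a)+1}$ for all $p$ and $a$. Applying this to $p^{na}$ and using \eqref{tau} gives $p^{na}\le18^{n\tau(p^a)+1}$. Let $n\to\infty$ and multiply over the primes dividing $d$.
\end{proof}

\subsection{Covers by subgroups}
A \emph{subgroup cover} of a finite abelian group will mean an irredundant cover by proper subgroups with trivial intersection. Given subgroup covers $W_1,\dots,W_s$ of $W$ and $W'_1,\dots,W'_t$ of $W'$, the groups
\begin{equation}\label{product}
W_i\times W'\quad(2\le i\le s),\qquad W_1\times W'_j\quad(1\le j\le t)
\end{equation}
form a subgroup cover of $W\times W'$ with $s+t-1$ members (compare \cite{To}).

\begin{lemm}\label{realize}
For every powerful $d>1$, some abelian group of order $d$ has a subgroup cover with at most $1+\tau(d)$ members.
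\end{lemm}

\begin{proof}
By \eqref{product} we may assume that $d=p^a$ with $a\ge2$. Take a cover of $\F_p^a$ of rank $a$ with $h=h(p,a)$ members. If they have a common point, we choose it as the origin and are done.

Otherwise, homogenize and add the hyperplane at infinity. We obtain linear forms $\ell_0,\dots,\ell_h$ whose kernels cover $\F_p^{a+1}$, where the homogenized forms $\ell_1,\dots,\ell_h$ already span the dual space. None of these $h$ forms can be omitted. Neither can $\ell_0$, because $h(p,a+1)>h$. Since the rank is at least $3$, this irredundant cover does not contain a whole pencil. So for some $c\ne0$ the hyperplane $\Pi=\{\ell_0=c\ell_1\}$ is not a member. It is covered by the kernels of $\ell_1,\dots,\ell_h$. Choose an irredundant subcover of $\Pi$, with $s\le h$ members and of rank $b\le a$. It induces a subgroup cover of $\F_p^b$ by hyperplanes $W_1,\dots,W_s$. If $b=a$ we are done.

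If $b<a$, apply Lemma \ref{h}.2) to the span of $\ell_0-c\ell_1$ and the $s$ chosen forms. This gives $h(p,a-b)\le h+1-s$. Let $\{\ell'_j=c_j\}$, with $\ell'_j$ linear, be a smallest cover of $\F_p^{a-b}$ of rank $a-b$, and write $W_2=\ker\ell$. Consider the subspaces
$$W_i\times\F_p^{a-b}\quad(2\le i\le s),\qquad \{(x,y)\mid x\in W_1,\ \ell'_j(y)=c_j\ell(x)\}.$$
They form a subgroup cover of $\F_p^b\times\F_p^{a-b}$, because $\ell$ is nonzero at every private point of $W_1$. Their number is $s-1+h(p,a-b)\le h$.
\end{proof}

\subsection{Normal subgroups indexed by a matroid}
A \emph{system} consists of a finite group $G$ acting transitively on $\Omega$, a module $E$ over $\Omega$, a finite matroid $\Sigma$ with rank function $r$, and normal subgroups $(M_\alpha)_{\alpha\in\Sigma}$ of $G$. It is \emph{degenerate} if $u_IE=0$ for every basis $I$ of $\Sigma$. For $J\subset\Sigma$, put
$$c(J):=r(\Sigma)-r(\Sigma\setminus J),\qquad \delta(J):=c(J)-\tau(o(J)).$$
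Let $\Sigma_J$ be the matroid on $J$ obtained by contracting $\Sigma\setminus J$. The function $\delta$ of the system indexed by $\Sigma_J$ is the restriction of that of $\Sigma$. The union of a basis of $\Sigma_J$ and a basis of $\Sigma\setminus J$ is a basis of $\Sigma$.

\begin{theo}\label{rado}
In a degenerate system, $\delta(J)>0$ for some $J\subset\Sigma$.
\end{theo}

The induction follows the pattern of the proof of the marriage theorem in \cite{HV}. We isolate one step, which will be used again in Section 5.

\begin{lemm}\label{enlarge}
In a degenerate system, let $J\subset\Sigma$ and suppose that $u_IE\ne0$ for some basis $I$ of $\Sigma_J$. Assume that Theorem \ref{rado} holds for all systems with matroid $\Sigma\setminus J$ and subgroups $(M_\alpha)_{\alpha\notin J}$. Then $\delta(J')>\delta(J)$ for some $J'\supsetneq J$.
\end{lemm}

\begin{proof}
The module $u_IE$ over $\Omega/M_J$ and the matroid $\Sigma\setminus J$ form a degenerate system. So there is $L\subset\Sigma\setminus J$ with
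$$\tau\big(o_{\Omega/M_J}(M_L)\big)<r(\Sigma\setminus J)-r(\Sigma\setminus(J\cup L))=c(J\cup L)-c(J).$$
By \eqref{orbits} and \eqref{tau}, the set $J'=J\cup L$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rado}]
Take a degenerate system with $\delta\le0$ for which $\sum_\alpha|M_\alpha|$ is minimal. We make three changes which preserve these properties. First replace $G$ by $M_\Sigma$, the set $\Omega$ by an orbit of this group, and $E$ by the part lying over that orbit. Next replace $E$ by the module generated by an irreducible subrepresentation of some $E_\omega$ under the stabilizer $H$ of $\omega$. Finally replace $G$ by its image in $\GL(E)$, which still acts on $\Omega$. Thus $G=M_\Sigma$ acts faithfully on $E$, and $E_\omega$ is irreducible under $H$.

\medskip\noindent{\bf Step 1.} {\em If $\emptyset\ne J\ne\Sigma$, then $u_IE\ne0$ for some basis $I$ of $\Sigma_J$, and $\delta(J)\le-1$.}

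The system indexed by $\Sigma_J$ is smaller and has $\delta\le0$, so it is not degenerate. By minimality Lemma \ref{enlarge} applies, and it gives $\delta(J)<\delta(J')\le0$.

\medskip\noindent{\bf Step 2.} {\em The set $\Sigma$ is independent.}

Otherwise $r(\Sigma\setminus\alpha)=r(\Sigma)$ for some $\alpha$. Deleting $\alpha$ gives a degenerate system, and it increases $\delta(J)$ by at most $1$ for $J\subset\Sigma\setminus\alpha$. Since $\delta(\emptyset)$ is always $0$, Step 1 shows that this is a smaller counterexample.

Thus $c(J)=|J|$ and $u_\Sigma E=0$. In particular $\Sigma\ne\emptyset$. If $|\Sigma|=1$, then $G$ acts trivially on $E$ and $\delta(\Sigma)=1$. So $|\Sigma|\ge2$. By Step 1, $u_{\Sigma\setminus\alpha}E\ne0$ and $o(M_\alpha)>1$ for every $\alpha$.

\medskip\noindent{\bf Step 3.} {\em Each $M_\alpha$ is a minimal normal subgroup of $G$.}

Suppose that $1\ne M'\subsetneq M_\alpha$ is normal in $G$. Replacing $M_\alpha$ by $M'$ gives a smaller degenerate system, whose function $\delta'$ must take a positive value. If $\alpha\notin J$, then $\delta'(J)=\delta(J)\le0$. If $J\supsetneq\{\alpha\}$, then $\delta'(J)\le\delta(J\setminus\alpha)+1\le0$. Hence $\delta'(\{\alpha\})>0$, which means that $M'$ acts trivially on $\Omega$. The $M'$-invariants of $E_\omega$ form an $H$-stable subspace. It is proper since $G$ is faithful on $E$, so it is zero. Therefore $e_{M_\alpha}E=0$ and $u_{\Sigma\setminus\alpha}E=u_\Sigma E=0$, a contradiction.

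\medskip\noindent{\bf Step 4.} {\em Conclusion.}

The $M_\alpha$ are distinct, because $u_{\Sigma\setminus\alpha}E\ne0$. Being minimal normal subgroups, they commute with each other. By Lemma \ref{commuting} and $o(M_\alpha)>1$, the normal subgroup $[M_\alpha,M_\alpha]$ differs from $M_\alpha$, so it is trivial. Hence $G$ is abelian and each $M_\alpha$ has prime order.

Now $E_\omega$ is a character of $H$, and $E$ is the sum of its extensions to $G$. These extensions form a torsor under the dual of $G/H\simeq\prod_p\F_p^{a_p}$, that is, a product of affine spaces $\mathbb A_p$ over the fields $\F_p$. If $|M_\alpha|=p$, the characters trivial on $M_\alpha$ form the preimage of a hyperplane of $\mathbb A_p$. Its linear part is given by the image in $G/H$ of a generator of $M_\alpha$. These preimages cover the product irredundantly. For the product to be covered, one factor must be covered by its own hyperplanes, so only one prime $p$ occurs. We have obtained a cover of rank $a$, where $|\Omega|=p^a$. Thus $|\Sigma|\ge h(p,a)$ and $\delta(\Sigma)>0$, a contradiction.
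\end{proof}

\section{Primitive varieties of $\chi=0$}

\subsection{Restrictions on the degree}\label{setting}
Let $X$ be primitive of $\chi=0$. We apply Section 3 to $a_X\colon X\to A=A_X$. As $X$ is of general type, $\cD\ne\emptyset$ and $d=|\Omega|>1$.

For each $D\in\cD$, write $B_D^\perp$ as a finite sum of simple abelian subvarieties $S$ of $\PA$. Let $\Sigma$ be the set of all the pairs $\alpha=(D,S)$ obtained in this way, and put $S_\alpha:=S$ and $M_\alpha:=M_D$. For $J\subset\Sigma$, let $r(J)$ be the number of simple factors of $\sum_{\alpha\in J}S_\alpha$. By Poincar\'e's reducibility theorem, $r$ is the rank function of a matroid. For a constituent $V$, let $\Supp V$ be the set of $\alpha$ such that $M_\alpha$ acts nontrivially on $V$. Then
\begin{equation}\label{support}
\sum_{\alpha\in\Supp V}S_\alpha=B_V^\perp.
\end{equation}
Finally, let $\cK$ be the set of simple abelian subvarieties of $A$ which are equal to $B_V$ for some constituent $V$.

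\begin{lemm}\label{primitive}
\begin{itemize}
\item[1)] The group $M_\Sigma$ is transitive on $\Omega$.
\item[2)] The elements of $\cK$ span $A$.
\item[3)] For each $\alpha\in\Sigma$, some constituent $V$ has $r(\Supp V\cup\{\alpha\})=m$. In particular $r(\Sigma)=m$.
\item[4)] The system with $E=\C[\Omega]$ is degenerate.
\end{itemize}
\end{lemm}

\begin{proof}
The map $Y/(M_\Sigma H)\to A$ is \'etale by purity, and $a_X$ factors through it. The universal property of $a_X$ forces it to be an isomorphism, which is 1).

By Theorem \ref{criterion}, $B_V\ne0$ for all constituents. Let $B$ be a maximal proper abelian subvariety of $A$. By primitivity and the same theorem, $B_V\cap B$ is finite for some constituent $V$. Then $B_V$ is isogenous to the simple variety $A/B$, so $B_V\in\cK$ and $B_V\not\subset B$. This proves 2). Choosing $B$ with $B^\perp=S_\alpha$ and using \eqref{support} gives 3). Also by \eqref{support}, no $\Supp V$ contains a basis, which is 4).
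\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(1)}]
\ 

\noindent{\bf Step 1.} {\em The inequality.}

By Theorem \ref{rado} there is a set $J$ with $\delta(J)>0$. Take one which is maximal for inclusion, and suppose that some $\alpha$ is not in $J$. By Lemma \ref{primitive}.3), there is a constituent $V$ such that $\Supp V\cup(\Sigma\setminus J)$ has rank $m$. Then $J\cap\Supp V$ contains a basis $I$ of $\Sigma_J$, and $u_IV=V$. Lemma \ref{enlarge} contradicts the maximality of $J$. Hence $J=\Sigma$ and $m-\tau(d)=\delta(\Sigma)>0$.

\medskip\noindent{\bf Step 2.} {\em The degree is powerful.}

Suppose that $p\mid d$ and $p^2\nmid d$. By \eqref{orbits}, $p\mid o(M_\beta)$ for some $\beta$. By Lemma \ref{primitive}, there are a constituent $V$ and a basis $I\ni\beta$ with $I\setminus\beta\subset\Supp V$. Let $I_1$ be the set of $\alpha\in I$ with $p\mid o(M_\alpha)$, and put $I_0=I\setminus I_1$. The matrix $u$ of $u_{I_0}$ on $\C[\Omega]$ is symmetric and idempotent. It is nonzero because $I_0\subset\Supp V$. Its entries lie in $\Z_{(p)}$, because those of $e_{M_\alpha}$ are $0$ and $1/o(M_\alpha)$.

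Let $P$ be a Sylow $p$-subgroup of $G$ containing one of $H$, so that $[P:P\cap H]=p$. For $\alpha\in I_1$, the Sylow subgroup $P\cap M_\alpha$ of $M_\alpha$ is not contained in $H$. Hence $P=(P\cap M_\alpha)(P\cap H)$. It follows that $H':=\bigcap_{\alpha\in I_1}M_\alpha H$ contains $P$. So the fibers of $\Omega\to G/H'$ have size divisible by $p$.

If $\omega$ and $\omega'$ lie in one fiber, then $\mathbf 1_\omega-\mathbf 1_{\omega'}$ is killed by $e_{M_\alpha}$ for all $\alpha\in I_1$. It is thus fixed by $u_{I_1}$, and therefore killed by $u$, since $u_I$ acts as zero. By symmetry, an entry of $u$ depends only on the fibers containing its row and its column. Let $\nu\ge0$ be the least $p$-adic valuation of an entry. The equation $u=u^2$ gives $\nu\ge2\nu+1$, which is absurd.
\end{proof}

\subsection{Examples}
The following construction includes the threefolds of \cite{EL}. Quotients of this kind are also used in \cite{CDJ,DJL}.

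Let $W_1,\dots,W_m$ be a subgroup cover of $W$. Let $T$ be the dual group of $W$ and $T_i\subset T$ the annihilator of $W_i$. The $T_i$ are nontrivial and generate $T$. Let $K_i$ be simple abelian varieties, and let $F_i\to K_i$ be connected normal Galois covers with group $T_i$ whose inertia groups along divisors generate $T_i$. Put $\Lambda:=\ker(\prod T_i\to T)$.

\begin{prop}\label{examples}
A desingularization $X$ of $(F_1\times\dots\times F_m)/\Lambda$ is primitive of $\chi=0$. Its Albanese map is the natural map $f\colon X\to A=\prod K_i$, of degree $|W|$.
\end{prop}

\begin{proof}
The map $f$ is generically Galois with group $T$. Its branch components are pulled back from the factors, and the inertia groups of those coming from $K_i$ generate $T_i$. So the branch divisor $\Delta$ is ample. Every component of $f^*\Delta$ is ramified or contracted, hence lies in the ramification divisor of $f$. Thus $X$ is of general type.

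If $\mu\in\bigcap_{j\ne i}W_j$ and $\lambda$ is a private point of $W_i$, then $\lambda+\mu$ can only lie in $W_i$, so $\mu\in W_i$. Dually, $\Lambda\to T_i$ is onto. Hence all holomorphic $1$-forms on $X$ come from $A$, and $A_X\to A$ is an isogeny. It is an isomorphism because the inertia groups generate $T$.

The constituents are the characters $\lambda\in W$, and $B_\lambda$ is the product of the $K_i$ with $\lambda\in W_i$. This is never zero, so $\chi(\omega_X)=0$ by Theorem \ref{criterion}. If $B\ne A$, then $K_i\cap B$ is finite for some $i$, and $B_\lambda=K_i$ for a private point $\lambda$ of $W_i$. By Theorem \ref{criterion} and (F3), $X$ is primitive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(2)}]
Take the cover of Lemma \ref{realize} and let the $K_i$ be elliptic curves. The covers $F_i$ exist by Riemann's existence theorem: for each $t$ in a generating set of $T_i$, use two branch points with monodromies $t$ and $t^{-1}$. We obtain a primitive variety of degree $d$ with $\dim X=m\le1+\tau(d)$. Equality holds by (1).
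\end{proof}

\section{Fewer than $2p$ simple factors}

We keep the notation of \S\ref{setting}. For $K\in\cK$, let $N_K$ be the product of the $M_D$ with $K\not\subset B_D$. By definition, $N_K$ acts trivially on a constituent $V$ if and only if $K\subset B_V$. Lemma \ref{primitive}.3) shows that $N_K\ne1$. Lemma \ref{primitive}.2) shows that each $M_D$ lies in some $N_K$, so the $N_K$ generate a transitive group.

\subsection{Orbits of prime size}
The next result holds for every $m$.

\begin{prop}\label{prime}
Assume that $o(N_K)$ is prime for every $K\in\cK$. Then, after base change by an isogeny, $X$ is birational to a variety \eqref{standard}, and $d=p^a$.
\end{prop}

\begin{proof}
\ 

\noindent{\bf Step 1.} {\em The set $\cK$ decomposes $A$.}

Let $K=B_V$ and $K'$ be elements of $\cK$ with $N_K\cap N_{K'}\ne1$. The orbits of this intersection are nontrivial, so they coincide with those of $N_K$ and with those of $N_{K'}$. Then $N_{K'}$ acts trivially on $V$, and $K'=K$. Hence distinct groups $N_K$ intersect trivially and commute. In particular, for each $D\in\cD$ exactly one element of $\cK$ is not contained in $B_D$. Every $K$ arises in this way, so no $K$ lies in the sum of the others. Therefore $\cK=\{K_1,\dots,K_m\}$, the map $\prod K_i\to A$ is an isogeny, and each $B_D$ with $D\in\cD$ is of the form $\sum_{j\ne i}K_j$.

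\medskip\noindent{\bf Step 2.} {\em The groups $N_i:=N_{K_i}$ define a minimal blocking set.}

A constituent on which all the $N_i$ act nontrivially would have $B_V=0$, so there is none. For each $i$, there is one on which only $N_i$ acts trivially. By Lemma \ref{commuting}, the $N_i$ are abelian. So $N:=N_1\cdots N_m$ is abelian and transitive. Hence it is simply transitive, and each $N_i$ has prime order. The annihilators of the $N_i$ cover the dual of $N$ irredundantly. As in Step 4 of the proof of Theorem \ref{rado}, only one prime $p$ occurs. Thus $N\simeq\F_p^a$, and generators $v_i$ of the $N_i$ span $N$ and represent a minimal blocking set.

\medskip\noindent{\bf Step 3.} {\em The cover.}

The map $A':=Y/N\to A$ is \'etale. Since $N\cap H=1$ and $NH=G$, the base change $X\times_AA'$ is birational to the $N$-cover $Y\to A'$. This cover stays connected under further isogenies, because its inertia groups generate $N$. So, renaming the factors, we may assume that $A=\prod K_i$ and $G=N$. Each branch component is then pulled back from some $K_i$ and has inertia group $N_i$.

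Kummer theory gives a homomorphism $\lambda\mapsto f_\lambda$ from $\Hom(N,\F_p)$ to $\C(A)^*/\C(A)^{*p}$, such that the $p$-th roots of the $f_\lambda$ generate $\C(X)$. The order of $f_\lambda$ along a divisor is linear in $\lambda$ modulo $p$, and it vanishes exactly when $\lambda$ kills the inertia group. Hence there are divisors $\Delta_i\not\equiv0\pmod p$ on $K_i$ such that
$$\Div f_\lambda\equiv\sum_i\lambda(v_i)\,\mathrm{pr}_i^*\Delta_i\pmod p.$$
Choose $\lambda$ with $\lambda(v_i)=1$ and restrict $f_\lambda$ to a general translate of $K_i$. This gives $f_i\in\C(K_i)^*$ with $\Div f_i\equiv\Delta_i$. For any $\lambda$, the divisor of $f_\lambda/\prod f_i^{\lambda(v_i)}$ is divisible by $p$. So this function becomes a $p$-th power after pull-back by multiplication by $p$ on $A$. After this last isogeny, $\C(X)$ is generated by the $p$-th roots of the functions $\prod f_i^{\lambda(v_i)}$. This is the function field of \eqref{standard}, where $F_i$ is the ramified cover given by $z^p=f_i$.
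\end{proof}

\begin{rema}
Over $\F_2$, a set of nonzero vectors meets every hyperplane if and only if an odd number of them sum to zero. So the minimal blocking sets are the circuits of odd length, and $\Lambda$ is generated by the diagonal involution. The varieties in \cite[Conjecture 5.6]{CJ} are therefore exactly the case $p=2$ of \eqref{standard}.
\end{rema}

\subsection{The general case}
The valuation argument in the following lemma adapts one used for abelian groups by Lettl and Sun \cite{LS}.

\begin{lemm}\label{valuation}
Let $K\in\cK$ and let $p$ be a prime. If $p^k$ divides $o(N_K)$, then $m\ge k(p-1)+2$.
\end{lemm}

\begin{proof}
Write $K=B_V$ with $V\subset\C[\Omega]$. By \eqref{support}, $\Supp V$ contains an independent set $I$ of size $m-1$, which is nonempty by Theorem \ref{main}. If $D\in\cD$ and $K\not\subset B_D$, then some $\beta=(D,S)$ completes $I$ to a basis. So Lemma \ref{primitive}.4) shows that $N_K$ acts trivially on $u_I\C[\Omega]$.

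In the image of $G$ in $\GL(V)$, choose a minimal normal subgroup inside the image of each $M_\alpha$, $\alpha\in I$. The distinct groups $L_1,\dots,L_s$ so obtained commute with each other, and none of them fixes a nonzero vector of $V$. Choose an element of $L_1$ and an eigenspace for an eigenvalue different from $1$. This eigenspace is stable under the other $L_i$, so we can repeat the choice inside it with $L_2$, and so on. We end with elements $g_\alpha\in M_\alpha$, roots of unity $\zeta_\alpha\ne1$ and a nonzero $\varphi\in V$ such that $\varphi(g_\alpha\omega)=\zeta_\alpha\varphi(\omega)$ for all $\alpha\in I$ and $\omega\in\Omega$. We may assume that $\varphi(\omega_0)=1$ for some $\omega_0$.

The function $x:=\prod_{\alpha\in I}(1-g_\alpha)\mathbf 1_{\omega_0}$ takes integer values with sum zero. On its support, $\varphi$ takes values in the group generated by the $\zeta_\alpha$. Both $x$ and $\varphi$ lie in $u_I\C[\Omega]$, so they are constant on each orbit $O$ of $N_K$. Hence
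$$\prod_{\alpha\in I}(1-\zeta_\alpha)=\sum_{\omega\in\Omega}x(\omega)\varphi(\omega)=o(N_K)\sum_Ox(O)\big(\varphi(O)-1\big).$$
Extend the $p$-adic valuation $\nu$ to $\overline{\mathbb Q}$, with $\nu(p)=1$. A root of unity $\zeta\ne1$ has $\nu(1-\zeta)\le1/(p-1)$, with equality only if its order is $p$. Thus $k\le(m-1)/(p-1)$. If equality held, all the $\zeta_\alpha$ would have order $p$. The last sum would then have positive valuation, so the right-hand side would have valuation greater than $k$, which is impossible. Hence $m-1>k(p-1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
If $d$ had a second prime factor $q>p$, Theorem \ref{main} would give $m\ge1+p+q>2p$. So $d$ is a power of $p$. By Lemma \ref{valuation} and $m<2p$, we have $o(N_K)=p$ for all $K\in\cK$, and Proposition \ref{prime} applies. The converse is Proposition \ref{examples} with $T=\F_p^a$ and $T_i=\langle v_i\rangle$.

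For the last assertion, fix a line $L$ through the origin of $W=\F_p^3$. Take $p$ of the $p+1$ planes containing $L$, together with the $p$ lines through the origin, other than $L$, in the remaining plane. This is a subgroup cover with $2p$ members. Proposition \ref{examples} gives a primitive variety with $d=p^3$ and $m=2p$, in which some $T_i$ is not cyclic. So it has two branch components with the same $B_D$ and different inertia groups. This property persists under isogenies, and the varieties \eqref{standard} do not have it.
\end{proof}

\begin{proof}[Proof of Corollary \ref{growth}]
The upper bound follows from Theorem \ref{main} and Proposition \ref{exp}. For the lower bound, write $m-1=2j+3k$ with $0\le j\le2$ and $k\ge0$. The lines through the origin in $\F_2^2$ and $\F_3^2$ are subgroup covers with $3$ and $4$ members. By \eqref{product} and Proposition \ref{examples},
$$d_m\ge4^j9^k\ge16\cdot9^{-4/3}\cdot9^{(m-1)/3}>\tfrac56\cdot9^{(m-1)/3}.$$

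For odd $p$, Blokhuis \cite{Bl} proved that the least size of a blocking set of $\PP^2(\F_p)$ containing no line is $3(p+1)/2$. Hence $h(p,3)\le3(p+1)/2\le2p$. If the first inequality were strict, Theorems \ref{main}\,(2) and \ref{class} with $d=p^3$ would produce a smaller minimal blocking set spanning the plane. Such a set contains no line, so this is impossible. Thus $\tau(p^3)=(3p+1)/2$.

Together with Lemma \ref{h}, this gives $\tau(81)=6$ and the following complete list of the powerful numbers $d>1$ with $\tau(d)\le6$:
$$\begin{array}{c|c|c|c|c|c}
1+\tau(d)&3&4&5&6&7\\ \hline
d&4&8,\ 9&16&25,\ 27,\ 32,\ 36&64,\ 72,\ 81
\end{array}$$
The values of $d_3,\dots,d_7$ now follow from Theorem \ref{main}.
\end{proof}

\begin{rema}\label{open}
These values suggest that $d_m\le9^{(m-1)/3}$ for all $m$. We have not proved this. By Theorem \ref{main}, it is equivalent to the inequalities $h(p,a)\ge1+\frac32a\log_3p$ for all $p$ and all $a\ge2$, so the remaining question is purely combinatorial.

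The case $p=3$ would already imply that every vector of $\F_3^n$ is a subset sum of the union $y_1,\dots,y_{3n}$ of any three bases. Indeed, if $y$ is not such a sum, the hyperplanes $\{x_j=2\}$ cover the affine space $\{x\mid\sum x_jy_j=y\}$. The coordinates belonging to any two of the bases are independent on this space. So an irredundant subcover with $s$ members has rank $a\ge2s/3$, which gives $h(3,a)\le3a/2$ and in particular $a\ge2$. The statement about three bases is the case $p=3$ of the strong form of the additive basis conjecture (see \cite{ALM}). To our knowledge it is open, although $2(p-1)$ bases are now known to suffice for every $p$ \cite{AB}.
\end{rema}

\begin{thebibliography}{NPT2}

\bibitem[AB]{AB} \emph{A proof of the Additive Basis Conjecture}, preprint, arXiv:2612.28575.

\bibitem[ALM]{ALM} N. Alon, N. Linial, R. Meshulam, \emph{Additive bases of vector spaces over prime fields}, J. Combin. Theory Ser. A {\bf57} (1991), 203--210.

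\bibitem[Bl]{Bl} A. Blokhuis, \emph{On the size of a blocking set in $PG(2,p)$}, Combinatorica {\bf14} (1994), 111--114.

\bibitem[CDJ]{CDJ} J. A. Chen, O. Debarre, Z. Jiang, \emph{Varieties with vanishing holomorphic Euler characteristic}, J. Reine Angew. Math. {\bf691} (2014), 203--227.

\bibitem[CJ]{CJ} J. A. Chen, Z. Jiang, \emph{Varieties with vanishing holomorphic Euler characteristic II}, arXiv:1311.4316.

\bibitem[DJL]{DJL} O. Debarre, Z. Jiang, M. Lahoz, \emph{Rational cohomology tori}, with an appendix by W. F. Sawin, Geom. Topol. {\bf21} (2017), 1095--1130.

\bibitem[EL]{EL} L. Ein, R. Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. {\bf10} (1997), 243--258.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. {\bf90} (1987), 389--407.

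\bibitem[HV]{HV} P. R. Halmos, H. E. Vaughan, \emph{The marriage problem}, Amer. J. Math. {\bf72} (1950), 214--215.

\bibitem[LS]{LS} G. Lettl, Z.-W. Sun, \emph{On covers of abelian groups by cosets}, Acta Arith. {\bf131} (2008), 341--350.

\bibitem[NPT1]{NPT1} J. Nagy, P. P. Pach, I. Tomon, \emph{Additive bases, coset covers, and non-vanishing linear maps}, arXiv:2111.13658.

\bibitem[NPT2]{NPT2} J. Nagy, P. P. Pach, I. Tomon, \emph{Irredundant hyperplane covers}, arXiv:2205.03389.

\bibitem[Po]{Po} A. Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. (2009), 1026--1106.

\bibitem[Sz]{Sz} B. Szegedy, \emph{Coverings of abelian groups and vector spaces}, J. Combin. Theory Ser. A {\bf114} (2007), 20--34.

\bibitem[To]{To} M. J. Tomkinson, \emph{Groups covered by finitely many cosets or subgroups}, Comm. Algebra {\bf15} (1987), 845--859.

\end{thebibliography}
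\end{document}
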